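\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools, amssymb, amsthm, booktabs}
\usepackage[colorlinks, allcolors=blue]{hyperref}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\FF{\mathbb F}
\def\EE{\mathbb E}
\DeclareMathOperator\poly{poly}
\DeclareMathOperator\sh{sh}
\DeclareMathOperator\agr{agr}
\DeclareMathOperator\kl{kl}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{challenge}[theorem]{Challenge}

\begin{document}

\title{Nonadaptive Noisy Group Testing at the Sharp Threshold \\
       with Almost-Linear-Time Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nonadaptive group testing (GT) looks for $k = \Theta(n^\theta)$ sick
people among $n$ with one round of pooled, possibly noisy, tests. The
schemes that attain the sharp threshold for exact recovery need
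$\poly(n)$ time to decode. The schemes that decode in time close to $k$
overshoot the threshold by at least a constant factor. We introduce
\emph{Bingo GT}, which needs no such compromise. For every
$\theta \in (0,1)$, every finite-output noise channel, and every
$\varepsilon > 0$, Bingo recovers the sick set exactly from
$(1+\varepsilon) c^* k \ln n$ tests in time $k^{1+o(1)}$. Without
noise, $c^* = \max\{(1-\theta)/\ln 2,\ \theta/\ln^2 2\}$ is optimal
among all nonadaptive designs. For binary noise, $c^*$ is the threshold
of Coja-Oghlan et al.\ and of Chen and Scarlett, which is optimal for
the constant-column design.

\smallskip

Bingo cuts each identity into Reed--Solomon symbols and spends so few
tests on each symbol that none can be decoded alone. The weak evidence
about all the symbols is then combined in one algebraic differential
equation, whose solutions include every sufficiently likely identity.
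\end{abstract}

\section{Introduction}

In group testing (GT), a test is applied to a pool of people and
reports, perhaps incorrectly, whether the pool contains anybody sick
\cite{Dor43, AJS19}. We study the nonadaptive version, where all pools
are fixed in advance, and we want to name all $k$ sick people in a
population of $n$. A scheme is judged by its number of tests and by its
decoding time. Each of the two costs has its own line of research.

The first line pins down the number of tests. For
$k = \Theta(n^\theta)$ and noiseless tests, Coja-Oghlan, Gebhard,
Hahn-Klimroth, and Loick \cite{CGHL21} found the sharp threshold and
attained it with an algorithm called SPIV. For noisy tests, Chen and
Scarlett \cite{CS24} and Coja-Oghlan et al.\ \cite{CHH24} found the
sharp threshold of the constant-column design, and the latter attained
it with an algorithm called SPEX. Both SPIV and SPEX compute a score for
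each of the $n$ people.

The second line avoids looking at everybody. GROTESQUE \cite{CJBJ17} and
SAFFRON \cite{LCPR19} decode in time $k \poly(\log n)$ but need an extra
factor of $\log k$ in the number of tests. Bit-mixing coding
\cite{BCS21} removes this factor and takes time quadratic in $k$.
Nonadaptive splitting \cite{CN20, PS20} brings both costs to
$O(k \log n)$ when there is no noise, and its noisy versions
\cite{PST23, LM24} take time $k^{1+\varepsilon}$ with
$O(\varepsilon^{-1} k \log n)$ tests. Guruswami and Wang's Gacha
\cite{GW23} handles any channel with $O(k \log n)$ tests and
$k \poly(\log n)$ time, and recovers exactly when
$\log k < (\log n)^{1-\Omega(1)}$. Guruswami and Wang name the remaining
constant-factor distance to the information-theoretic limit as a
motivation for the subject. Wang, Gabrys, and Guruswami \cite{WGG23}
work on that constant directly. Their noiseless scheme with near-linear
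decoding still uses up to $2.44$ times as many tests as necessary.

The two lines pull in different directions. Fast decoders learn an
identity one short fragment at a time. Exact recovery requires these
fragments to be redundant, and a scheme at the threshold has no tests to
spare on learning redundant fragments. We resolve this conflict by never
learning any fragment on its own. The resulting scheme, \emph{Bingo GT},
has the number of tests of the first line and, up to a factor of
$k^{o(1)}$, the speed of the second.

\begin{theorem}[Main theorem] \label{thm:main}
Fix a binary-input, finite-output channel $Z$ of positive capacity,
$\theta \in (0,1)$, and $\varepsilon > 0$. Let $k = \Theta(n^\theta)$
and let $c^* = c^*(Z, \theta)$ be the threshold in \eqref{eq:cstar}.
There is a constant $\tau = \tau(Z, \theta, \varepsilon) > 1$ such that
the following holds for all large $n$. Bingo is a randomized
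nonadaptive GT scheme that uses
\[
    m \leq (1+\varepsilon)\, c^* k \ln n \ \text{ tests}
    \qquad\text{and}\qquad
    k \exp\bigl((\ln n)^{1-1/\tau}\bigr) = k^{1+o(1)}
    \ \text{ decoding time},
\]
and it outputs exactly the set of sick people with probability at least
$1 - n^{-1/\tau}$. Its configuration matrix has a description that can
be sampled within the same time bound, and the decoder needs no other
preprocessing.
\end{theorem}

Bingo owes much to earlier work. As in Gacha \cite{GW23}, a person is a
polynomial, and a short label says which evaluations belong together.
Reed--Solomon codes entered GT with Kautz and Singleton \cite{KS64}.
Independent random inner codes whose rate exceeds capacity go back to
Thommesen \cite{Tho83} and to Guruswami and Rudra \cite{GR10}. Our outer
architecture, a spatially coupled pass followed by a clean-up pass, is
that of SPIV and SPEX.

To avoid enumerating people, we use interpolation with \emph{hidden
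derivatives}. Brakensiek, Chen, Putterman, Zhang, and Zheng
\cite{BCPZZ26} introduced this idea to list-decode Reed--Solomon codes
beyond the Johnson radius, and Jeronimo \cite{Jer26} extended it to all
rates.\footnote{These two preprints are cited from memory. The
substitution \eqref{eq:local} and the idea of limiting high derivatives
by a weight come from that line of work. We use none of its results
without proof.} We combine it with soft multiplicities \cite{GS99, KV03}
and with Kopparty's method for solving differential equations
\cite{Kop15}. We need a weighted version that loses nothing in the rate,
so we give a complete proof.

\paragraph{The paper proceeds as follows.}
Section~\ref{sec:problem} defines the problem and the threshold.
Section~\ref{sec:card} poses and solves the list-decoding problem at the
core of Bingo. Section~\ref{sec:gadget} builds the configuration matrix.
Section~\ref{sec:noise} describes the decoder and analyzes the noisy
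evidence it receives. Section~\ref{sec:wrap} finishes the proof of the
main theorem. Appendix~\ref{app:old} matches $c^*$ with the thresholds
in the literature.

\section{Problem Statement and the State of the Art} \label{sec:problem}

\subsection{Notation and the model}

The vector $x \in \{0,1\}^n$ indicates who is sick. It is uniform among
the vectors of weight $k$, and $k$ is known. A \emph{configuration
matrix} $A \in \{0,1\}^{m \times n}$ is drawn independently of $x$. Test
$t$ has true result $y_t = \bigvee_p (A_{tp} \wedge x_p)$. The channel
$Z = (\Sigma, \mu_0, \mu_1)$ turns $y_t$ into an outcome
$z_t \sim \mu_{y_t}$, independently for each test. We assume that
$\Sigma$ is finite, that $\mu_0 \neq \mu_1$, and that every letter has
positive probability under $\mu_0$ or $\mu_1$. The decoder receives the
outcomes and the description of $A$, and it must output $x$.

Logarithms are natural unless a base is shown, and $D(\cdot\|\cdot)$ is
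the Kullback--Leibler divergence. Asymptotic notation refers to
$n \to \infty$ with $Z$, $\theta$, and $\varepsilon$ fixed. We count an
operation on real numbers as one step. Our estimates have enough slack
that $O(\log n)$ bits of precision would do.

\subsection{The threshold}

Suppose that a test contains a Poisson number of sick people with mean
$\lambda$. We call $\lambda$ the \emph{load}. Let $I(\lambda)$ be the
mutual information across $Z$ when the input is $0$ with probability
$e^{-\lambda}$. For $0 < \sigma < 1$, put
\[
    \phi_\lambda(\sigma) \coloneqq -\ln\Bigl(1 - e^{-\lambda}
    + e^{-\lambda} \sum_{z \in \Sigma}
      \mu_1(z)^\sigma \mu_0(z)^{1-\sigma}\Bigr) > 0 .
\]
The threshold is
\begin{equation} \label{eq:cstar}
    c^*(Z, \theta) \coloneqq \inf_{\lambda > 0} \max\biggl\{
        \frac{1-\theta}{I(\lambda)},\
        \inf_{0<\sigma<1}
        \frac{1 - \sigma + \sigma\theta}{\lambda \phi_\lambda(\sigma)}
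    \biggr\}.
\end{equation}
The first term makes the tests carry
$\ln\binom nk \sim (1-\theta) k \ln n$ nats. The second is a Chernoff
condition. It ensures that nobody would be misdiagnosed if the status of
everybody else were given.

\subsection{Consequences of the main theorem}

Table~\ref{tab:compare} places Bingo among earlier schemes.
Appendix~\ref{app:old} verifies the values of $c^*$ quoted below.
\begin{itemize}
\itemsep=0ex
\item \textbf{Noiseless Bingo} has
$c^* = \max\{(1-\theta)/\ln 2,\ \theta/\ln^2 2\}$. No nonadaptive scheme
succeeds with $(1-\varepsilon) c^* k \ln n$ tests \cite{CGHL21}, and
writing down the answer takes $k$ steps. So, for every $\theta$, the
constant in $m$ and the exponent in the decoding time are both optimal.
\item \textbf{Binary-output Bingo} uses as many tests as SPEX. With a
constant fraction fewer, no decoder succeeds on the constant-column
design \cite{CHH24}. The decoding time falls from $\poly(n)$ to
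$k^{1+o(1)}$.
\item \textbf{Sparse Bingo} reaches the Shannon limit. For every $Z$ and
all small enough $\theta$, we have $c^* = (1-\theta)/C(Z)$, where $C(Z)$
is the capacity. By Fano's inequality, even adaptive schemes cannot do
better.
\end{itemize}
We prove no new converse, so our optimality claims are only the ones
just listed. We also note that the overhead
$\exp((\ln n)^{1-1/\tau})$ is not polylogarithmic. We leave open whether
time $k \poly(\log n)$ is possible at the threshold for all $\theta$.

\begin{table}
\centering
\small
\caption{Exact recovery for $k = \Theta(n^\theta)$. The last column
omits factors that are polylogarithmic in $n$ or depend only on $Z$,
$\theta$, and $\varepsilon$.}
\label{tab:compare}
\medskip
\begin{tabular}{cccc}
\toprule
Name and reference & Noise & $m / (k \ln n)$ & Decoding time \\
\midrule
Splitting \cite{CN20, PS20} & none & $O(1)$ & $k$ \\
Splitting \cite{WGG23} & none & $(1+\varepsilon)/\ln^2 2$ & $k$ \\
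Splitting \cite{WGG23} & none
  & $(1+\varepsilon)\max\{\theta, 1-\theta\}/\ln^2 2$ & $k^2$ \\
Bit-mixing \cite{BCS21} & symmetric & $O(1)$ & $k^2$ \\
Noisy splitting \cite{PST23, LM24} & symmetric & $O(1/\varepsilon)$
  & $k^{1+\varepsilon}$ \\
Gacha \cite{GW23} & any & unbounded & $k$ \\
\midrule
SPIV \cite{CGHL21} & none & $(1+\varepsilon) c^*$ & $\poly(n)$ \\
Chen--Scarlett \cite{CS24} & symmetric & $(1+\varepsilon) c^*$
  & exhaustive \\
SPEX \cite{CHH24} & binary output & $(1+\varepsilon) c^*$
  & $\poly(n)$ \\
\midrule
\textbf{Bingo} & finite output & $(1+\varepsilon) c^*$
  & $k^{1+o(1)}$ \\
\bottomrule
\end{tabular}
\end{table}

\section{The Core of Bingo GT: A Single Card} \label{sec:card}

\subsection{A first attempt, and why it wastes tests}

This subsection is motivation and is not used in any proof.

Cut each identity into short fragments, and let the value of each
fragment select a few tests. A short fragment can be decoded by brute
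force, so the decoder is fast. Now suppose that there is no noise, that
half of the tests are positive, and that changing one fragment moves a
person from $g$ tests to $g$ others. With probability about $4^{-g}$,
all $2g$ tests contain other sick people, and then the change is
invisible. This must happen to none of the $k$ sick people, so $g$ has
to be of order $\log k$. Nearby identities must therefore differ in a
constant fraction of their tests.

An outer code provides this distance, and its rate is then bounded away
from $1$. If each fragment receives enough tests to be decoded alone,
the number of tests exceeds the information bound by a constant factor.
So the fragments must receive fewer tests than that. Each fragment keeps
a long list of plausible values, and the outer decoder has to use these
lists without losing information.

\subsection{A weighted list-decoding challenge}

Let $q$ be a prime and $1 \leq r \leq q$. A \emph{card} is the grid
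$\FF_q^2$, and its elements are \emph{squares}. A polynomial
$f \in \FF_q[X]$ of degree less than $r$ draws a \emph{line}
$\{(\alpha, f(\alpha)) : \alpha \in \FF_q\}$ across the card. Each
square has a positive weight $W(\alpha, \beta)$, which will be a
likelihood ratio. The weight of a line is the product
$\prod_\alpha W(\alpha, f(\alpha))$. As in the game of bingo, we search
the card for a well-marked line.

\begin{challenge} \label{cha:card}
The squares have average weight about $1$. List all lines whose weight
is somewhat larger than $q^r$, in time $q^{o(q)}$.
\end{challenge}

The level $q^r$ cannot be lowered much. If each square independently has
weight $q^R$ with probability $q^{-R}$, then $q^{r - Rq}$ lines are
expected to have weight $q^{Rq}$. This section meets the challenge as
follows.

\begin{theorem}[Heavy lines can be listed] \label{thm:list}
Fix $0 < \gamma < 1/2$. Let $q$ be a large enough prime and let
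$q^{1-\gamma/2} \leq r \leq q$. Given weights with
$\sum_{\alpha, \beta} W(\alpha, \beta) \leq q^{2+\gamma}$, one can list
all lines of weight at least $q^{r + 3\gamma q}$ in deterministic time
$q^{O(q^{1-\gamma})}$.
\end{theorem}

\subsection{An equation that every heavy line obeys} \label{sec:equation}

The Hasse derivatives $f^{[j]}$ are defined by
$f(X+T) = \sum_j f^{[j]}(X) T^j$. For
$Q \in \FF_q[X, Y_0, \dotsc, Y_d]$, write
\[
    Q[f] \coloneqq Q\bigl(X, f^{[0]}(X), \dotsc, f^{[d]}(X)\bigr)
    \in \FF_q[X].
\]
In this subsection and the next, $d \geq 1$ is an integer with
$d(\ln d + 4) \leq q$. Call $Q$ \emph{small} if its degree in $X$ is
less than $rd$ and its total degree in $Y_0, \dotsc, Y_d$ is at most
$d(\ln d + 3)$. If $Q$ is small and $\deg f < r$, then
\begin{equation} \label{eq:degree}
    \deg Q[f] < r d (\ln d + 4) \leq q^2 .
\end{equation}

\begin{proposition}[Interpolation] \label{pro:interpolate}
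Let $s \colon \FF_q^2 \to [0, \infty)$ satisfy
\begin{equation} \label{eq:budget}
    \sum_{(\alpha, \beta) :\, s(\alpha, \beta) > 0}
    \bigl(s(\alpha, \beta) + 2\bigr)^2 e^{s(\alpha, \beta)}
    < \frac{rd}{\ln d + 2}.
\end{equation}
In time $q^{O(d)}$ one can find a small $Q \neq 0$ such that $Q[f] = 0$
for every $f$ of degree less than $r$ with
$\sum_\alpha s(\alpha, f(\alpha)) \geq r(\ln d + 4)$.
\end{proposition}

\begin{proof}
\emph{The constraints.} Let $T$ and $E$ be new variables. At each square
$(\alpha, \beta)$ with $s = s(\alpha, \beta) > 0$, we require
\begin{equation} \label{eq:local}
    Q\Bigl(\alpha + T,\ \beta - \sum_{j=1}^d (-T)^j Y_j + T^{d+1} E,\
    Y_1, \dotsc, Y_d\Bigr) \equiv 0 \pmod{T^{\lceil ds \rceil}}
\end{equation}
in $\FF_q[T, E, Y_1, \dotsc, Y_d]$. These are homogeneous linear
equations in the coefficients of $Q$.

Suppose that a small $Q$ satisfies them. Expanding
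$f(\alpha) = f((\alpha + T) - T)$ around $\alpha + T$ gives
\[
    f(\alpha + T) = f(\alpha)
    - \sum_{j=1}^d (-T)^j f^{[j]}(\alpha + T) + T^{d+1} E_{f,\alpha}(T)
\]
for some polynomial $E_{f,\alpha}$. In \eqref{eq:local} at
$\beta = f(\alpha)$, substitute $Y_j = f^{[j]}(\alpha + T)$ and
$E = E_{f,\alpha}(T)$. This shows that $Q[f]$ vanishes at $\alpha$ to
order at least $d\, s(\alpha, f(\alpha))$. For $f$ as in the statement,
these orders add up to at least $rd(\ln d + 4)$, so $Q[f] = 0$ by
\eqref{eq:degree}. It remains to find a small nonzero solution.

\emph{Counting unknowns.} For
$\mathbf e = (e_1, \dotsc, e_d) \in \mathbb Z_{\geq 0}^d$, put
$|\mathbf e| = \sum_j e_j$ and $\omega(\mathbf e) = \sum_j j e_j$. For
an integer $H \geq 0$, let $N(H)$ count the $\mathbf e$ with
$\omega(\mathbf e) \leq H$. Let $N'(H)$ count those that also have
$|\mathbf e| \leq d(\ln d + 2)$. We allow $Q$ to use the monomials
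\[
    X^a Y_0^b Y_1^{e_1} \dotsm Y_d^{e_d}
    \qquad\text{with}\qquad
    a < rd,\quad b < d,\quad \omega(\mathbf e) \leq H,\quad
    |\mathbf e| \leq d(\ln d + 2).
\]
Then $Q$ is small, and there are $r d^2 N'(H)$ unknowns.

\emph{Counting equations.} When a power of the second argument in
\eqref{eq:local} is expanded, each $Y_j$ comes with $T^j$ and each $E$
comes with $T^{d+1}$. Hence every monomial
$T^i E^g Y_1^{e'_1} \dotsm Y_d^{e'_d}$ on the left side has
$g \leq i/(d+1)$ and $\omega(\mathbf e') \leq H + i$. Only
$i \leq \lfloor ds \rfloor$ matters. This leaves at most $ds + 1$ values
of $i$ and at most $s + 1$ values of $g$. So the square contributes at
most $d (s+2)^2 N(H + \lfloor ds \rfloor)$ equations.

\emph{Choosing $H$.} We compare the two counts on average, giving $H$
the weight $e^{-H/d}$. Let
\[
    S \coloneqq \sum_{H \geq 0} e^{-H/d} N(H)
    = \frac{1}{1 - e^{-1/d}} \sum_{\mathbf e} e^{-\omega(\mathbf e)/d}
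    < \infty .
\]
Shifting the index gives
$\sum_H e^{-H/d} N(H + \lfloor ds \rfloor) \leq e^s S$. By
\eqref{eq:budget}, the weighted number of equations is therefore less
than $r d^2 S / (\ln d + 2)$.

Now draw $\mathbf e$ with probability proportional to
$e^{-\omega(\mathbf e)/d}$. Its coordinates are independent geometric
variables with $\EE[e_j] = 1/(e^{j/d} - 1) \leq d/j$. Thus
$\EE|\mathbf e| \leq d(\ln d + 1)$, and Markov's inequality gives
\[
    \sum_{H \geq 0} e^{-H/d} N'(H)
    = S \cdot \Pr\bigl[|\mathbf e| \leq d(\ln d + 2)\bigr]
    \geq \frac{S}{\ln d + 2}.
\]
The weighted number of unknowns is thus at least
$r d^2 S / (\ln d + 2)$. So, for some $H$, the unknowns outnumber our
bound on the equations. We may take $H \leq d^2(\ln d + 2)$, because
$N'$ is constant from there on and $N$ is nondecreasing.

The algorithm tries each such $H$ and runs Gaussian elimination. All
polynomials involved have $O(d)$ variables and degree $q^{O(1)}$, so
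this takes time $q^{O(d)}$.
\end{proof}

\subsection{How to solve Section~\ref{sec:equation}'s equation}

The next argument follows Kopparty \cite{Kop15}. It is the only place
where $q$ has to be prime.

\begin{proposition}[Solutions are few] \label{pro:solve}
Given a small $Q \neq 0$, one can list all $f \in \FF_q[X]$ of degree
less than $r$ with $Q[f] = 0$ in time $q^{O(d)}$.
\end{proposition}

\begin{proof}
Put $Q_0 = Q$. As long as $Q_i$ involves a $Y$-variable, let $Y_\ell$ be
the one with the largest index and put
$Q_{i+1} = \partial Q_i / \partial Y_\ell$. All $Y$-degrees are less
than the characteristic $q$, so every $Q_i$ is nonzero. Every $Q_i$ is
also small. After fewer than $q$ steps we reach a nonzero polynomial in
$X$ alone.

Let $f$ be a solution. Then there is an $i$ with $Q_i[f] = 0$ and
$Q_{i+1}[f] \neq 0$. By \eqref{eq:degree}, some $\alpha \in \FF_{q^2}$
has $Q_{i+1}[f](\alpha) \neq 0$. Let $Y_\ell$ be the last variable of
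$Q_i$, and write $f(\alpha + T) = \sum_t f_t T^t$. Then
\[
    f^{[j]}(\alpha + T) = \sum_{t \geq 0} \binom{j+t}{j} f_{j+t} T^t .
\]
For $t \geq 1$, the coefficient of $T^t$ in $Q_i[f](\alpha + T)$ is
therefore
\[
    \binom{\ell+t}{\ell}\, Q_{i+1}(\alpha, f_0, \dotsc, f_\ell)\,
    f_{\ell+t}
    + \bigl(\text{a known polynomial in }
      f_0, \dotsc, f_{\ell+t-1}\bigr).
\]
This coefficient is zero. The multiplier of $f_{\ell+t}$ is nonzero
whenever $\ell + t < r$, because $r \leq q$. So $f_0, \dotsc, f_\ell$
determine the remaining coefficients one by one.

We try all $q \cdot q^2 \cdot q^{2(d+1)}$ or fewer choices of
$(i, \alpha, f_0, \dotsc, f_\ell)$ and skip those with a zero
multiplier. Each remaining choice yields one candidate. We keep the
candidates that lie in $\FF_q[X]$, have degree less than $r$, and solve
the equation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
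Take $d = \lfloor q^{1-\gamma} \rfloor$ and
$s = \max\{0, \ln W - 3\gamma \ln q\}$. For large $q$ we have
$d(\ln d + 4) \leq q$. Since $s \leq 2 \ln q$, the left side of
\eqref{eq:budget} is at most $(2\ln q + 2)^2 q^{2 - 2\gamma}$. The right
side is $\Omega(q^{2 - 3\gamma/2} / \ln q)$, so \eqref{eq:budget} holds
for large $q$. A line of weight at least $q^{r + 3\gamma q}$ has
\[
    \sum_\alpha s(\alpha, f(\alpha)) \geq r \ln q \geq r(\ln d + 4).
\]
Propositions \ref{pro:interpolate} and \ref{pro:solve} give a list that
contains all such lines, and we discard the others.
\end{proof}

\section{Gadgets that Turn Cards into Tests} \label{sec:gadget}

We distribute the population over $k^{1+o(1)}$ cards, with one line per
person. Each square points to a few random tests, and a person joins the
tests that her line points to. This section fixes the parameters and
proves the combinatorial facts that the decoder needs.

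\subsection{Choosing the constants} \label{sec:constants}

For $b \geq 0$, let $\pi_b \coloneqq e^{-b} \mu_0 + (1 - e^{-b}) \mu_1$.
This is the outcome distribution of a test of load $b$. As $b$ grows,
$\pi_b$ moves along a segment toward $\mu_1$. By convexity,
$D(\mu_1 \| \pi_b)$ is nonincreasing in $b$.

\begin{lemma}[Information adds up] \label{lem:area}
$I(\lambda) = \int_0^\lambda e^{b - \lambda} D(\mu_1 \| \pi_b) \, db$.
\end{lemma}

\begin{proof}
We have
$e^b I(b) = D(\mu_0 \| \pi_b) + (e^b - 1) D(\mu_1 \| \pi_b)$. Since
$\mu_0 + (e^b - 1)\mu_1 = e^b \pi_b$, its derivative at $b > 0$ is
$e^b D(\mu_1 \| \pi_b) - e^b \sum_z \partial_b \pi_b(z)$. The last sum
is zero, and $I(b) \to 0$ as $b \to 0$.
\end{proof}

We choose the constants in four steps. None of them depends on $n$.

\emph{Step 1.} Fix $c$ with $c^* < c < (1+\varepsilon) c^*$. By
\eqref{eq:cstar}, there are $\lambda > 0$ and $\sigma \in (0,1)$ with
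$c I(\lambda) > 1 - \theta$ and
$c \lambda \phi_\lambda(\sigma) > 1 - \sigma + \sigma\theta$.

\emph{Step 2.} The integrand in Lemma~\ref{lem:area} is nonnegative and
continuous on $(0, \lambda]$. By Fatou's lemma applied to its Riemann
sums, there is an integer $h$ with
\begin{equation} \label{eq:riemann}
    \frac{c\lambda}{h} \sum_{j=1}^h
    e^{-(h-j)\lambda/h} D(\mu_1 \| \pi_{j\lambda/h}) > 1 - \theta .
\end{equation}
Fix an integer $L$ with $c(L + h - 1)/L < (1+\varepsilon) c^*$. For
$i \in [L]$ and $j \in [h]$, put
\[
    a_{ij} \coloneqq \frac{\lambda}{h} \min\{h - j,\ i - 1\},
    \qquad
    b_{ij} \coloneqq \frac{\lambda}{h} \min\{j,\ L - i + 1\}.
\]
Note that $b_{ij} > 0$ and $a_{ij} + b_{ij} \leq \lambda$. By
monotonicity, $e^{-a_{ij}} D(\mu_1 \| \pi_{b_{ij}})$ is at least the
$j$th summand in \eqref{eq:riemann}.

\emph{Step 3.} For $\eta \in (0,1)$, define the clipped likelihood ratio
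\[
    \psi_b(z) \coloneqq \min\Bigl\{\frac1\eta,\
    \eta + (1 - \eta) \frac{\mu_1(z)}{\pi_b(z)}\Bigr\}
    \in [\eta, 1/\eta],
\]
where a zero denominator makes the ratio infinite. It satisfies
$\EE_{\pi_b}[\psi_b] \leq 1$. Put
\[
    \rho \coloneqq \max\bigl\{\EE_{\mu_0}[\psi_0^\sigma],\
    \EE_{\mu_1}[\psi_0^{\sigma-1}]\bigr\},
    \qquad
    \phi \coloneqq -\ln\bigl(1 - e^{-\lambda}(1 - \rho)\bigr).
\]
As $\eta \to 0$, both expectations in $\rho$ tend to
$\sum_z \mu_1(z)^\sigma \mu_0(z)^{1-\sigma} < 1$, so
$\phi \to \phi_\lambda(\sigma)$. Also
$\EE_{\mu_1}[\ln \psi_b] \to D(\mu_1 \| \pi_b)$ for each $b > 0$. We can
therefore fix $\eta$ and a margin $\delta \in (0,1)$ such that
$\rho < 1$ and
\begin{align}
    \frac{c\lambda}{h} \sum_{j=1}^h e^{-a_{ij}}\,
    \EE_{\mu_1}[\ln \psi_{b_{ij}}]
    &> 1 - \theta + 4\delta \qquad \text{for all } i \in [L],
    \label{eq:first} \\
    c \lambda \phi &> 1 - \sigma + \sigma\theta + 4\delta .
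    \label{eq:second}
\end{align}

\emph{Step 4.} Fix $\xi \in (0, c\lambda)$ with
$\xi \ln(e^\phi / \eta) \leq 1/5$, and put
$\gamma \coloneqq \delta\xi / (4c\lambda) < 1/4$.

\medskip

The remaining parameters grow with $n$. Let $q$ be the least prime with
$\xi q \ln q \geq c\lambda \ln n$. Let
$v \coloneqq \lceil \xi \ln q / h \rceil$ and $w \coloneqq hv$. Let $r$
be the largest integer with
\begin{equation} \label{eq:r}
    q^r \leq (n/k)\, e^{-\sqrt q}.
\end{equation}
The prime number theorem gives $\xi q \ln q \sim c\lambda \ln n$. Hence
$q = \Theta(\ln n / \ln\ln n)$, and $r/q$ tends to
$(1-\theta)\xi / (c\lambda) \in (0,1)$, so Theorem~\ref{thm:list}
applies. For large $n$ we also have
\begin{equation} \label{eq:sizes}
    qw \sim c\lambda \ln n, \qquad
    (e^\phi / \eta)^w \leq q^{1/4}, \qquad
    q^{r + 3\gamma q} \leq n^{1 - \theta + \delta}.
\end{equation}

\subsection{Deal many cards to keep sick people apart}

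There are $U \coloneqq \lceil n/q^r \rceil \leq 1 + kq e^{\sqrt q}$
cards. Number the people from $0$. Person $p$ belongs to card
$\lfloor p/q^r \rfloor$, and the last $r$ base-$q$ digits of $p$ are the
coefficients of her polynomial. The cards are divided into $L$
\emph{classes}, numbered $1$ to $L$, by their residues modulo $L$. A
square of a card is \emph{active} if it lies on the line of a sick
person of that card.

\begin{lemma}[Sick people spread out] \label{lem:typical}
With probability $1 - n^{-\omega(1)}$, the vector $x$ has the following
two properties, in which case we call it \emph{typical}.
\begin{itemize}
\itemsep=0ex
\item[(a)] For each class and each $\alpha \in \FF_q$, the cards of that
class have $(1 + o(1)) k/L$ active squares with first coordinate
$\alpha$.
\item[(b)] No card has more than $q^{3/4}$ sick people.
\end{itemize}
\end{lemma}

\begin{proof}
Each class holds $(1 + o(1)) n/L$ people. By Hoeffding's inequality for
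sampling without replacement, it holds $(1 + o(1)) k/L$ sick people with
probability $1 - n^{-\omega(1)}$. Draw the sick people one by one. By
\eqref{eq:r}, each lands on an already occupied card with probability at
most $k q^r / (n - k) \leq 2e^{-\sqrt q}$. By Chernoff's bound, this
happens at most $4k e^{-\sqrt q} = o(k)$ times with probability
$1 - n^{-\omega(1)}$. The count in (a) lies between the number of
occupied cards and the number of sick people in the class. This proves
(a).

A given card has $t$ or more sick people with probability at most
$(q^r k/n)^t \leq e^{-t\sqrt q}$. For $t \geq q^{3/4}$ this is
$n^{-\omega(1)}$, which proves (b).
\end{proof}

Lines on the same card can cross, so a healthy person can inherit
evidence from a sick one. Let $\sh(p)$ be the number of squares that $p$
shares with sick people other than herself.

\begin{lemma}[Crossings are rare] \label{lem:share}
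Every person $p$ satisfies $\EE[q^{\sh(p)/2}] \leq e$.
\end{lemma}

\begin{proof}
Let $f$ be the polynomial of $p$. Let $g$ range over the polynomials of
the other people on her card, and let $x_g$ indicate whether that person
is sick. Let $\agr(g) < r$ be the number of points where $g$ agrees with
$f$. Then
\[
    q^{\sh(p)/2} \leq \prod_g \bigl(1 + x_g\, q^{\agr(g)/2}\bigr).
\]
Any $t$ given people are all sick with probability at most $(k/n)^t$.
Expanding the product, we see that its mean is at most
$\exp\bigl((k/n) \sum_g q^{\agr(g)/2}\bigr)$. For $t < r$, at most
$\binom qt q^{r-t}$ polynomials $g$ have $\agr(g) = t$. Therefore
\[
    \sum_g q^{\agr(g)/2} \leq q^r \sum_t \binom qt q^{-t/2}
    \leq q^r e^{\sqrt q} \leq n/k . \qedhere
\]
\end{proof}

\subsection{Stagger the classes to reach capacity}

The tests form $L + h - 1$ \emph{zones}. Each zone consists of $qv$
\emph{batches}, indexed by $(\alpha, \ell) \in \FF_q \times [v]$. Each
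batch has $B \coloneqq \lceil hk / (L\lambda) \rceil$ tests. By
\eqref{eq:sizes} and Step 2, for large $n$,
\begin{equation} \label{eq:tests}
    m = (L + h - 1)\, q v B
    = (1 + o(1)) \frac{L + h - 1}{L}\, c k \ln n
    \leq (1 + \varepsilon)\, c^* k \ln n .
\end{equation}

A square $(\alpha, \beta)$ on a card of class $i$ has $w = hv$
\emph{pointers}. For each $j \in [h]$ and $\ell \in [v]$, it points to a
uniformly random test in batch $(\alpha, \ell)$ of zone $i + j - 1$. All
pointers of all squares of all cards are independent. A person joins the
$qw$ tests that the squares on her line point to. These tests lie in
distinct batches. This defines $A$, and the table of $U q^2 w$ pointers
is its description.

For typical $x$, each class adds a load of $\lambda/h + o(1)$ to each
zone that it uses. In zone $i + j - 1$, the classes below $i$ thus
contribute $a_{ij} + o(1)$, and the other classes contribute
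$b_{ij} + o(1)$.

\subsection{Expansion keeps mistakes from spreading}

Say that a set $\mathcal E$ of cards \emph{disturbs} a card $u$ if at
least $q$ pointers of $u$ lead to tests that are also pointed to by
cards in $\mathcal E \setminus \{u\}$.

\begin{lemma}[Few cards are disturbed] \label{lem:expand}
Fix $\zeta > 0$. With probability $1 - O(n^{-2})$, every set
$\mathcal E$ of cards with $1 \leq |\mathcal E| \leq k n^{-\zeta}$
disturbs fewer than $|\mathcal E|/2$ cards.
\end{lemma}

\begin{proof}
Suppose that $\mathcal E$ is a counterexample. Let $\mathcal F$ be the
union of $\mathcal E$ and $\lceil |\mathcal E|/2 \rceil$ cards that it
disturbs, and let $t = |\mathcal F| \leq 2|\mathcal E|$. At least $qt/4$
pointers of $\mathcal F$ share their test with another pointer of
$\mathcal F$. Reveal the $t q^2 w$ pointers of $\mathcal F$ in a fixed
order. Then at least $g \coloneqq \lceil qt/8 \rceil$ of them hit a test
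that was hit before.

For a fixed $\mathcal F$ of size $t \leq 2k n^{-\zeta}$, each pointer
does so with conditional probability at most
$t q^2 w / B \leq n^{-\zeta + o(1)}$. The probability of $g$ repeats is
at most
\[
    \binom{t q^2 w}{g} \bigl(n^{-\zeta + o(1)}\bigr)^g
    \leq \bigl(8e\, qw\, n^{-\zeta + o(1)}\bigr)^g \leq n^{-3t}
\]
for large $n$, because $q \to \infty$. There are at most $n^t$ sets
$\mathcal F$ of size $t$. Sum over $t \geq 1$.
\end{proof}

\section{Bingo and Noisy Evidence} \label{sec:noise}

\subsection{The decoder}

The decoder keeps, for each card, a list of the people it believes to be
sick. A test that contains a known sick person says nothing about
anybody else, so the decoder \emph{masks} it.

Given a set of masked tests, the decoder \emph{reads} a card of class
$i$ as follows.
\begin{itemize}
\itemsep=0ex
\item Each pointer receives a \emph{factor}. The factor is $1$ if its
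test is masked. Otherwise it is $\psi_b(z)$, where $z$ is the outcome of
the test. For a pointer into zone $i + j - 1$, we use $b = b_{ij}$ in
the first pass below and $b = 0$ in the second.
\item The weight of a square is the product of its $w$ factors. It is at
most $q^{1/4}$ by \eqref{eq:sizes}.
\item If the weights of the squares sum to more than $q^{2+\gamma}$, the
list is empty. Otherwise it consists of the people on the card whose
lines have weight at least $n^{1 - \theta + 2\delta}$. By
\eqref{eq:sizes}, Theorem~\ref{thm:list} finds all of them.
\end{itemize}

The decoder makes two passes and then outputs the union of the lists.
\begin{itemize}
\itemsep=0ex
\item \textbf{First pass.} For $i = 1, \dotsc, L$, mask the tests joined
by anybody on the lists of the classes below $i$, and read every card of
class $i$.
\item \textbf{Second pass.} Repeat the following round
$\lceil \log_2 k \rceil$ times. Read every card $u$ again, masking the
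tests joined by anybody on the list of a card other than $u$. Then
replace all lists at once.
\end{itemize}

\subsection{The evidence under ideal masks}

The masks depend on earlier decisions, which depend on all the
randomness. We first study \emph{ideal} masks, those that the decoder
would use if its lists were correct. Ideal factors and weights are
defined from them. Ideal masks and test outcomes depend only on $x$, the
pointers of active squares, and the noise.

\begin{lemma}[Law of a factor] \label{lem:law}
Condition on a typical $x$. Consider a pointer from a card of class $i$
into zone $i + j - 1$. Put $(a, b) = (a_{ij}, b_{ij})$ in the first pass
and $(a, b) = (a_{ij} + b_{ij}, 0)$ in the second. Up to a uniform
$o(1)$ in total variation, its ideal factor has the following law. With
probability $1 - e^{-a}$, it is $1$. Otherwise it is $\psi_b(z)$, where
$z \sim \mu_1$ if the square is active and $z \sim \pi_b$ if it is not.
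Factors that belong to distinct batches are mutually independent.
\end{lemma}

\begin{proof}
Given $x$, distinct batches involve disjoint sets of pointers and noise
variables. This gives the independence.

In the batch of the given pointer, split the active squares into those
that cause masking and the rest. By Lemma~\ref{lem:typical}(a), the two
groups have sizes $(a + o(1)) B$ and $(b + o(1)) B$. (In the second
pass, the rest consists of at most $q$ squares of the card itself.) Each
other square hits the given test independently with probability $1/B$.
So the test is unmasked with probability $e^{-a} + o(1)$. If the given
square is active, the true result is $1$. If it is not, an unmasked test
has true result $0$ with probability $e^{-b} + o(1)$.
\end{proof}

Call a card \emph{clean} for a pass if its ideal weights in that pass
satisfy the following.
\begin{itemize}
\itemsep=0ex
\item[(C1)] The weights of its squares sum to at most $q^{2+\gamma}/2$.
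\item[(C2)] The line of each of its sick people has weight at least
$n^{1 - \theta + 3\delta}$.
\item[(C3)] The line of each of its healthy people has weight at most
$n^{1 - \theta + \delta}$.
\end{itemize}

\begin{lemma}[Cards are light] \label{lem:light}
With probability $1 - n^{-\omega(1)}$, every card satisfies (C1) in both
passes.
\end{lemma}

\begin{proof}
Fix a typical $x$, a card, and a pass. For a batch that the card points
into, let $\bar\psi$ be the average, over its $B$ tests, of the ideal
factor that a pointer to that test would receive. The calculation for an
inactive square in Lemma~\ref{lem:law}, together with
$\EE_{\pi_b}[\psi_b] \leq 1$, gives $\EE[\bar\psi] \leq 1 + o(1)$.

Generate the noise by drawing, for each test, one sample from $\mu_0$
and one from $\mu_1$. Then $\bar\psi$ is a function of $O(k)$
independent variables, namely these samples and the pointers of active
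squares into the batch. Each variable affects at most two tests, so it
changes $\bar\psi$ by $O(1/k)$. By McDiarmid's inequality, with
probability $1 - n^{-\omega(1)}$, all these batches have
$\bar\psi \leq \EE[\bar\psi] + k^{-1/3} \leq 1 + o(1)$.

Condition on active pointers and noise for which this holds. The weights
of the inactive squares of the card are now independent. They lie in
$[0, q^{1/4}]$ and have means at most $(1 + o(1))^w = q^{o(1)}$. By
Hoeffding's inequality, their sum exceeds its mean by $q^2$ with
probability at most $\exp(-2q^{3/2}) = n^{-\omega(1)}$. By
Lemma~\ref{lem:typical}(b), there are at most $q^{7/4}$ active squares,
and they contribute at most $q^2$. The total is at most $q^{2 + o(1)}$.
A union bound over the cards and the passes finishes the proof.
\end{proof}

In the next two proofs, $W_p$ is the ideal weight of the line of person
$p$. Given $x$, it is a product of $qw$ independent factors in
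$[\eta, 1/\eta]$, with $qv$ of them in each of $h$ zones. Since
$qw = O(\ln n)$, a relative error of $o(1)$ per factor costs $n^{o(1)}$
in total.

\begin{proposition}[Most cards are clean for the first pass]
\label{pro:first}
There is a constant $\zeta > 0$ such that, with probability
$1 - O(n^{-\zeta})$, all but at most $k n^{-2\zeta}$ cards are clean for
the first pass.
\end{proposition}

\begin{proof}
Condition on a typical $x$. Let $p$ be sick. Lemma~\ref{lem:law},
\eqref{eq:first}, and $qv \sim (c\lambda/h) \ln n$ give
$\EE[\ln W_p \mid x] \geq (1 - \theta + 4\delta) \ln n$ for large $n$.
By Hoeffding's inequality, $p$ violates (C2) with probability
$n^{-\Omega(1)}$.

Let $p$ be healthy. Her line has $\sh(p)$ active squares, each of weight
at most $q^{1/4}$. Every factor on her other squares has mean at most
$1 + o(1)$. Hence $\EE[W_p \mid x] \leq n^{o(1)} q^{\sh(p)/4}$. Apply
Markov's inequality and average over $x$ with Lemma~\ref{lem:share}. The
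probability that $x$ is typical and $p$ violates (C3) is at most
$n^{-(1 - \theta) - \delta + o(1)}$.

The expected number of violators, counted only when $x$ is typical, is
thus at most $k n^{-\Omega(1)} + n^{\theta - \delta + o(1)}$. This is at
most $k n^{-3\zeta}$ for a small constant $\zeta > 0$. Markov's
inequality and Lemmas \ref{lem:typical} and \ref{lem:light} complete the
proof.
\end{proof}

\begin{proposition}[All cards are clean for the second pass]
\label{pro:second}
With probability at least $1 - n^{-\delta + o(1)}$, every card is clean
for the second pass.
\end{proposition}

\begin{proof}
Condition on a typical $x$. In Lemma~\ref{lem:law} we now have $b = 0$
and $a \leq \lambda$, so $1 - e^{-a} + e^{-a}\rho \leq e^{-\phi}$. An
ideal factor $F$ therefore satisfies
\[
    \EE[F^{\sigma-1}] \leq e^{-\phi} + o(1)
    \ \text{ on an active square},
    \qquad
    \EE[F^{\sigma}] \leq e^{-\phi} + o(1)
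    \ \text{ on an inactive square}.
\]

For a sick $p$, this gives
$\EE[W_p^{\sigma-1} \mid x] \leq n^{-c\lambda\phi + o(1)}$. By Markov's
inequality and \eqref{eq:second}, some sick person violates (C2) with
probability at most
\[
    k \cdot n^{(1-\sigma)(1 - \theta + 3\delta) - c\lambda\phi + o(1)}
    \leq n^{1 - \sigma + \sigma\theta + 3\delta - c\lambda\phi + o(1)}
    \leq n^{-\delta + o(1)} .
\]

For a healthy $p$, bound each factor on an active square by
$F^\sigma \leq e^{-\phi} \cdot (e^\phi / \eta)$. Then \eqref{eq:sizes}
gives
$\EE[W_p^\sigma \mid x] \leq n^{-c\lambda\phi + o(1)} q^{\sh(p)/4}$.
Apply Markov's inequality and average over $x$ with
Lemma~\ref{lem:share}. The probability that $x$ is typical and some
healthy person violates (C3) is at most
\[
    n \cdot n^{-\sigma(1 - \theta) - c\lambda\phi + o(1)}
    = n^{1 - \sigma + \sigma\theta - c\lambda\phi + o(1)}
    \leq n^{-4\delta + o(1)} .
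\]
Lemmas \ref{lem:typical} and \ref{lem:light} cover atypical $x$ and
(C1).
\end{proof}

\subsection{The evidence under actual masks}

Call a card \emph{wrong} if its current list differs from its set of
sick people. The next lemma is deterministic, so it does not matter how
the wrong cards depend on the randomness.

\begin{lemma}[Clean cards are read correctly] \label{lem:stable}
Let $n$ be large. Suppose that the decoder is about to read a card $u$,
and let $\mathcal E$ be the set of wrong cards among those that supply
the mask. If $u$ is clean for the current pass and $\mathcal E$ does not
disturb $u$, then the new list of $u$ is correct.
\end{lemma}

\begin{proof}
The actual and ideal masks differ only at tests pointed to by cards in
$\mathcal E$, and $u \notin \mathcal E$. So fewer than $q$ pointers of
$u$ have a factor different from the ideal one. The sum of the weights
grows by at most $q \cdot q^{1/4}$. By (C1), it stays below
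$q^{2+\gamma}$. The weight of a line changes by a factor of at most
$\eta^{-q} = n^{o(1)}$. By (C2) and (C3), a person's line has weight at
least $n^{1 - \theta + 2\delta}$ exactly when she is sick.
\end{proof}

\section{Finishing the Proof of the Main Theorem} \label{sec:wrap}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The number of tests is bounded in \eqref{eq:tests}.

\emph{Correctness.} Take $\zeta$ from Proposition~\ref{pro:first}. With
probability $1 - n^{-\Omega(1)}$, the conclusions of
Lemma~\ref{lem:expand} and of Propositions \ref{pro:first} and
\ref{pro:second} all hold. Assume that they do.

Let $t_i$ be the number of wrong cards in classes $1, \dotsc, i$ during
the first pass, with $t_0 = 0$. By Lemma~\ref{lem:stable}, a wrong card
of class $i$ either is not clean or is disturbed by the wrong cards of
the earlier classes. As long as $t_{i-1} \leq k n^{-\zeta}$,
Lemma~\ref{lem:expand} gives
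\[
    t_i \leq t_{i-1} + \tfrac12 t_{i-1} + k n^{-2\zeta}.
\]
Since $L$ is a constant, induction gives
$t_i \leq (2^i - 1) k n^{-2\zeta} \leq k n^{-\zeta}$ for all $i \leq L$
and large $n$.

In the second pass, every card is clean. A card can be wrong after a
round only if it is disturbed by the cards that were wrong before the
round. By Lemma~\ref{lem:expand}, each round at least halves the number
of wrong cards, and once this number is zero it stays zero. It starts
below $k$. After $\lceil \log_2 k \rceil$ rounds, every list is correct.

\emph{Time.} The decoder reads $O(U \log k)$ cards in total. By
Theorem~\ref{thm:list}, each reading takes time $q^{O(q^{1-\gamma})}$,
which also bounds the length of its list. To compute the masks, keep for
each test the number of cards that have a listed person in it. In the
second pass, subtract the contribution of the card being read. This
bookkeeping and the sampling of the pointers cost $\poly(\log n)$ per
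listed person and per card. Recall that $U \leq 1 + kq e^{\sqrt q}$,
that $\gamma < 1/4$, and that $q = \Theta(\ln n / \ln\ln n)$. For large
$n$, the total time is
\[
    k \exp\bigl(O(q^{1-\gamma} \ln q)\bigr)
    \leq k \exp\bigl((\ln n)^{1 - \gamma/2}\bigr).
\]
Any sufficiently large constant $\tau$ now gives both the time bound and
the error bound.
\end{proof}

\appendix

\section{Earlier Thresholds in Our Notation} \label{app:old}

This appendix supports the comparisons in Section~\ref{sec:problem}. The
proof of Theorem~\ref{thm:main} does not depend on it.

\paragraph{No noise.}
Here $I(\lambda)$ is the binary entropy of $e^{-\lambda}$, and
$\phi_\lambda(\sigma) = -\ln(1 - e^{-\lambda})$ for every $\sigma$. The
inner infimum in \eqref{eq:cstar} is approached as $\sigma \to 1$. Both
$I(\lambda)$ and $-\lambda \ln(1 - e^{-\lambda})$ are largest at
$\lambda = \ln 2$. Hence
$c^* = \max\{(1-\theta)/\ln 2,\ \theta/\ln^2 2\}$, the threshold of
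\cite{CGHL21}.

\paragraph{Small $\theta$.}
Choose $\lambda$ with $I(\lambda) = C(Z)$. For $b > 0$, strict convexity
gives $D(\mu_1 \| \pi_b) < e^{-b} D(\mu_1 \| \mu_0)$, where the right
side may be infinite. Lemma~\ref{lem:area} then gives
\[
    I(\lambda) < \lambda e^{-\lambda} D(\mu_1 \| \mu_0)
    = \lim_{\sigma \to 1}
      \frac{\lambda \phi_\lambda(\sigma)}{1 - \sigma}.
\]
So some $\sigma$ has
$(1 - \sigma) / (\lambda \phi_\lambda(\sigma)) < 1/I(\lambda)$. For all
small enough $\theta$, the first term in \eqref{eq:cstar} is then the
larger one at this $\lambda$, and $c^* = (1-\theta)/C(Z)$.

\paragraph{Binary outputs.}
Let $\Sigma = \{0,1\}$ and
$p_0 \coloneqq \mu_0(1) < p_1 \coloneqq \mu_1(1)$. Write $\kl$ for the
binary divergence, use $0 \cdot \infty = 0$, and put
\[
    G_i(y, z) \coloneqq \kl(y \| e^{-\lambda}) + y \kl(z \| p_i)
    \qquad \text{for } i \in \{0, 1\}.
\]
Call $\Delta > 0$ \emph{admissible} for $\lambda$ if the following hold.
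\begin{itemize}
\itemsep=0ex
\item[(i)] $\Delta G_1(y, p_0) \geq \theta$ for all $y \in [0,1]$.
\item[(ii)] If $p_0 > 0$, then $\Delta G_0(y, z(y)) \geq 1$ for all $y$
with $\Delta \kl(y \| e^{-\lambda}) < \theta$. Here $z(y)$ is the least
$z \in [p_0, p_1]$ with $\Delta G_1(y, z) \leq \theta$.
\end{itemize}
Let $\Delta_\lambda$ be the infimum of the admissible $\Delta$. In units
of $k \ln n$, the SPEX threshold of \cite[Section~1.3]{CHH24} is
$\inf_\lambda \max\{(1-\theta)/I(\lambda),\ \Delta_\lambda/\lambda\}$.
The next proposition shows that it equals $c^*$.

\begin{proposition}
$\Delta_\lambda
= \inf_{0<\sigma<1} (1 - \sigma + \sigma\theta) / \phi_\lambda(\sigma)$.
\end{proposition}

\begin{proof}
Let $P_i$ be the law on $\{*, 0, 1\}$ that gives mass $1 - e^{-\lambda}$
to $*$ and equals $e^{-\lambda} \mu_i$ on $\{0, 1\}$. Then
$G_i(y, z) = D(V \| P_i)$ for $V = (1 - y,\ y(1 - z),\ yz)$. Gibbs'
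inequality gives
\begin{equation} \label{eq:gibbs}
    \sigma G_1 + (1 - \sigma) G_0 \geq \phi_\lambda(\sigma),
\end{equation}
with equality at $V_\sigma \propto P_1^\sigma P_0^{1-\sigma}$. This
$V_\sigma$ can be written with $z \in [p_0, p_1]$. Both $G_0(V_\sigma)$
and $G_1(V_\sigma)$ are finite and continuous in $\sigma \in (0,1)$.

Suppose that $\Delta \phi_\lambda(\sigma) > 1 - \sigma + \sigma\theta$
for some $\sigma$. By \eqref{eq:gibbs}, $\Delta G_1 \leq \theta$ implies
$\Delta G_0 > 1$. This gives (ii). It also gives (i), because
$G_0(y, p_0) \leq G_1(y, p_0)$. So $\Delta$ is admissible.

Conversely, let $\Delta$ be admissible. We claim that, for
$z \in [p_0, p_1]$, the inequality $\Delta G_1(y, z) < \theta$ implies
$\Delta G_0(y, z) \geq 1$. If $p_0 > 0$, then $z \geq z(y)$, and the
claim follows from (ii) because $G_0$ is nondecreasing in $z \geq p_0$.
If $p_0 = 0$, then (i) forces $y, z > 0$, so $G_0 = \infty$.

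Let $J \coloneqq \{\sigma \in (0,1) : \Delta G_1(V_\sigma) < \theta\}$.
There are three cases.
\begin{itemize}
\itemsep=0ex
\item If $J$ is empty, then
$\Delta \phi_\lambda(\sigma) \geq \sigma\theta$ for all $\sigma$, and we
let $\sigma \to 1$.
\item If $\inf J = 0$, then
$\Delta \phi_\lambda(\sigma) \geq 1 - \sigma$ on $J$, and we let
$\sigma \to 0$ within $J$.
\item Otherwise take $\sigma = \inf J$. Continuity gives both
$\Delta G_1(V_\sigma) \geq \theta$ and $\Delta G_0(V_\sigma) \geq 1$.
\end{itemize}
In each case,
$\inf_\sigma (1 - \sigma + \sigma\theta) / \phi_\lambda(\sigma)
\leq \Delta$.
\end{proof}

\end{document}
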